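\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[K\H{o}nig- and Vizing-type bounds for graphings]{A short proof of K\H{o}nig- and Vizing-type bounds for graphings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorems of Vizing and K\H{o}nig, the edges of a graph of maximum degree $d$ can be colored with $d+1$ colors, and with $d$ colors if there are no odd cycles. For measurable edge-colorings of graphings, Cs\'oka, Lippner and Pikhurko obtained the bounds $d+O(\sqrt d)$ and $d+1$ respectively.

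We prove both bounds by one short argument, which gives $d+2$ in place of $d+O(\sqrt d)$. It runs the textbook recoloring procedure and spends one extra color on cutting long alternating paths, at sets of edges that get sparser from round to round.
\end{abstract}

\maketitle

\section{Introduction}

How many matchings are needed to partition the edges of a graph of maximum degree~$d$? K\H{o}nig~\cite{konig} showed that $d$ are enough in the absence of odd cycles, and Vizing~\cite{vizing} showed that $d+1$ are enough for every simple graph. Both theorems can be proved by coloring one edge at a time, making room for it by exchanging two colors along a path.

The answer changes if the graph is a \emph{Borel graph}, that is, its vertices form a standard Borel space and adjacency is a Borel relation, and the matchings have to be Borel too. Then $2d-1$ matchings suffice by the work of Kechris, Solecki and Todorcevic~\cite{KST}, and Marks~\cite{marks} showed that this many may be needed even for acyclic graphs. One can do much better if there is an invariant measure and null sets may be ignored.

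\begin{definition}\label{df:graphing}
Let $(V,\BB)$ be a standard Borel space with a probability measure $\mu$. Take finitely many measure-preserving Borel bijections between Borel subsets of $V$, and let $E$ consist of the pairs $\{x,y\}$, $x\ne y$, such that one of these maps sends $x$ to $y$. Then $\GG=(V,\BB,E,\mu)$ is called a \emph{graphing}. Its \emph{measurable chromatic index} $\chi'_\mu(\GG)$ is the least number of Borel matchings that partition $E\setminus E_0$ for some Borel set $E_0\subseteq E$ whose edges cover a null set of vertices.
\end{definition}

The main theorem of Cs\'oka, Lippner and Pikhurko~\cite[Theorem~1.5]{CLP} says that $\chi'_\mu(\GG)\le d+O(\sqrt d)$ if all degrees are at most $d$, and that $\chi'_\mu(\GG)\le d+1$ if in addition there are no odd cycles. Our aim is to give a simple proof of it, in the following stronger form.

\begin{theorem}\label{th:main}
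Let $\GG$ be a graphing whose degrees are at most $d$, where $d\ge1$. Then $\chi'_\mu(\GG)\le d+2$. If $\GG$ has no odd cycles, then $\chi'_\mu(\GG)\le d+1$.
\end{theorem}

The proof in~\cite{CLP} removes one matching at a time. It needs an expansion argument for alternating paths in non-bipartite graphs and a probabilistic lemma on extending pre-colorings. Later, Greb\'ik and Pikhurko~\cite{GP} obtained the optimal bound $d+1$ for all graphings, and Greb\'ik~\cite{grebik} extended it to measures that are not invariant. These proofs use iterated Vizing chains: a new fan and a new path are grown from the middle of an earlier path, and one has to control how the pieces interfere. Such chains were developed further for finite graphs by Bernshteyn~\cite{bernshteyn} and Christiansen~\cite{christiansen}.

The proof below uses none of these tools. Each edge is colored by means of one path and at most one fan, as in the finite theorems, and all estimates come from double counting. When a path is too long, we cut it by giving one of its edges a spare color.

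This way of cutting is due to Su and Vu~\cite{SV}, whose distributed $(d+2)$-edge-coloring algorithm is the closest predecessor of our argument. They too make sure that only a fraction of each long path is blocked by earlier cuts. They achieve this by cutting at random and taking a union bound, so their path lengths depend on the number of vertices. An extra color placed on well-separated sets also appears in the work of Bowen and Weilacher~\cite{BW} and of Qian and Weilacher~\cite{QW} on graphs of finite asymptotic separation index, and sparse sets whose scales have summable reciprocals were used by Marks and Unger~\cite{MU}. We also borrow the Borel exhaustion of local improvements from Elek and Lippner~\cite{EL}, the use of the Borel--Cantelli Lemma from Lyons and Nazarov~\cite{LN}, and the count of alternating paths through an edge from~\cite{SV,GP}.

What we add is the following observation. If the cuts of one round are made greedily, subject to being far from each other, then the measure of the uncolored edges is \emph{multiplied} by a small factor. These factors accumulate fast enough for the colorings to converge.

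\begin{remark}
The second bound in Theorem~\ref{th:main} is sharp in general: an irrational rotation of the circle generates an acyclic $2$-regular graphing that needs three colors (see~\cite[Example~1.4]{CLP}). The first bound is stronger than that of~\cite{CLP} but exceeds that of~\cite{GP} by one; we do not reprove the latter result.
\end{remark}

Sections~\ref{se:notation} and~\ref{se:facts} contain notation and standard facts. In Section~\ref{se:induction} we state what one round achieves (Theorem~\ref{th:round}) and deduce Theorem~\ref{th:main}. Theorem~\ref{th:round} is proved in Section~\ref{se:round}. The classical recoloring step that it uses (Lemma~\ref{lm:path}) is proved in Section~\ref{se:path}.

\section{Notation}\label{se:notation}

Fix a graphing $\GG=(V,\BB,E,\mu)$ with degrees at most $d$. In order to treat the two cases together, put
\[
k:=\begin{cases} d,&\text{if $\GG$ has no odd cycles,}\\ d+1,&\text{otherwise.}\end{cases}
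\]
We have to show that $\chi'_\mu(\GG)\le k+1$. Write $[k]:=\{1,\dots,k\}$ and $xy:=\{x,y\}$.

Two edges or paths \emph{meet} if they have a common vertex. The \emph{length} of a path is its number of edges. The \emph{distance} between two edges is the least graph distance from an endpoint of one to an endpoint of the other. At most $2d(d+1)^r\le(2d)^{r+1}$ edges are within distance $r$ of a given edge. A set of edges is \emph{$r$-sparse} if its distinct members are at distance greater than~$r$.

A \emph{coloring} is a partial function from $E$ to $\{0\}\cup[k]$ each of whose color classes is a matching. Color $0$ is the spare color, and the edges that have it are called \emph{cuts}. A color is \emph{missing} at a vertex if no edge at that vertex has it. When we compare two colorings, an edge that is colored in only one of them counts as changed.

For $\alpha,\beta\in[k]$, possibly equal, the \emph{$\alpha\beta$-subgraph} consists of all vertices and of the edges colored $\alpha$ or $\beta$. Its degrees are at most $2$. If $\beta$ is missing at $z$, then the component of $z$ in this subgraph is a path starting at $z$, which may be a single vertex or an infinite ray. We call such a component an \emph{alternating path from $z$}.

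\section{Standard facts about graphings}\label{se:facts}

We use three general facts; see~\cite[Chapter~18]{lovasz} for background.

First, the vertices of a Borel graph of bounded degree can be partitioned into finitely many Borel independent sets~\cite{KST}. Apply this to the graph on $E$ that joins distinct edges at distance at most $r$. It follows that, for every $r$, the set $E$ has a finite partition into Borel $r$-sparse sets.

Second, local rules are Borel. That is, fix a Borel linear order on $V$ and finitely many Borel subsets of $E$. Then a set or function defined at each edge in terms of the restriction of these data to a neighborhood of bounded radius is Borel. Whenever a rule has to choose among finitely many local options, it takes the lexicographically first one.

Third, the Mass Transport Principle~\cite[Proposition~18.49]{lovasz} states that
\[
\int_V\sum_v F(u,v)\,d\mu(u)=\int_V\sum_u F(u,v)\,d\mu(v)
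\]
for every Borel function $F\ge0$ on the pairs of vertices that lie in a common component. We need its version for edges. For Borel $A\subseteq E$, let $\deg_A(u)$ be the number of edges of $A$ at $u$, and put
\[
\nu(A):=\int_V\deg_A(u)\,d\mu(u).
\]
Then $\nu$ is a measure with $\nu(E)\le d$, and a $\nu$-null set of edges covers a $\mu$-null set of vertices.

\begin{lemma}\label{lm:count}
Let $A,B\subseteq E$ be Borel and let $R\subseteq A\times B$ be a Borel relation such that related edges lie in a common component. If every edge of $A$ is related to at least $s$ edges of $B$, and every edge of $B$ to at most $t$ edges of $A$, then $s\,\nu(A)\le t\,\nu(B)$.
\end{lemma}

\begin{proof}
Let $F(u,v)$ count the pairs $(e,f)\in R$ with $u\in e$ and $v\in f$. Then $\sum_vF(u,v)\ge 2s\deg_A(u)$ and $\sum_uF(u,v)\le2t\deg_B(v)$. Now integrate and apply the Mass Transport Principle.
\end{proof}

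\section{The induction on rounds}\label{se:induction}

Let us first explain what is needed for convergence. Recoloring along paths of length at most $L$ can reduce the measure of the uncolored edges to $O(1/L)$, as in~\cite{GP}. However, each remaining edge may then require more than $L$ changes, so this estimate does not show that the next round changes a set of small measure. In part~(iii) of the following theorem, the factor $1/L$ multiplies the measure that was uncolored \emph{before} the round, so earlier gains are kept.

\begin{theorem}\label{th:round}
Let $r$ and $L$ be positive integers. Let $c$ be a Borel coloring, $U$ its set of uncolored edges and $Z$ its set of cuts. Suppose that
\begin{equation}\label{eq:free}
\text{every path of length $L$ in $\GG$ has at least $L/2$ edges that meet no edge of $Z$.}
\end{equation}
Then there is a Borel coloring $c'$, whose uncolored edges form a set $U'\subseteq U$, such that
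\begin{enumerate}
\item[(i)] the set of cuts of $c'$ is $Z\cup M$ for some $r$-sparse set $M$;
\item[(ii)] the set $D$ of edges where $c$ and $c'$ differ satisfies $\nu(D)\le(L+d)\,\nu(U)$;
\item[(iii)] $\nu(U')\le (2d)^{r+4}\,\nu(U)/L$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $n\ge1$ put
\[
r_n:=32n^2\qquad\text{and}\qquad L_n:=(2d)^{2r_n+4}.
\]
Let $c_0$ be the empty coloring. Obtain $c_n$ from $c_{n-1}$ by Theorem~\ref{th:round} with $r=r_n$ and $L=L_n$.

To justify this step we must check~\eqref{eq:free}. By induction and (i), the cuts of $c_{n-1}$ form a set $M_1\cup\dots\cup M_{n-1}$ with each $M_i$ being $r_i$-sparse. Take a path $P$ of length $L=L_n$ and let $i<n$. Since $L\ge r_i$, we can divide $P$ into at most $2L/r_i$ subpaths of length at most $r_i$. Each subpath meets at most one edge of $M_i$, and each edge of $M_i$ meets at most four edges of $P$. So the number of edges of $P$ that meet a cut is at most
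\[
\sum_{i<n}\frac{8L}{r_i}\le\frac L4\sum_{i=1}^\infty\frac1{i^2}<\frac L2,
\]
as required.

Let $U_n$ be the set of edges not colored by $c_n$, and let $D_n$ be the set where $c_{n-1}$ and $c_n$ differ. By (iii) we have $\nu(U_n)\le(2d)^{-r_n}\,\nu(U_{n-1})$, and hence
\[
\nu(U_n)\le d\,(2d)^{-(r_1+\dots+r_n)}.
\]
Now (ii) gives
\[
\nu(D_n)\le2L_n\,\nu(U_{n-1})\le(2d)^{\,2r_n+5-(r_1+\dots+r_{n-1})}.
\]
Here $r_n$ is quadratic in $n$ while $r_1+\dots+r_{n-1}$ is cubic. Thus $\sum_n\nu(D_n)<\infty$.

Let $E_0$ consist of the edges that lie in every $U_n$ or in infinitely many $D_n$. This set is Borel, and it is $\nu$-null by the above estimates and the Borel--Cantelli Lemma. Every other edge has the same color in all $c_n$ with $n$ large. Two distinct edges that meet have different limit colors, because each $c_n$ is a coloring. So the limit partitions $E\setminus E_0$ into $k+1$ Borel matchings.
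\end{proof}

\section{Proof of Theorem~\ref{th:round}}\label{se:round}

Part~(a) of the next lemma is the usual step in the proofs of K\H{o}nig's and Vizing's theorems. Part~(b) says that this step can be stopped at a cut, as in~\cite{SV}.

\begin{lemma}\label{lm:path}
Let $e=xy$ be an uncolored edge in some coloring. Then there is an alternating path $P$ from a neighbor of $x$ such that a coloring of $e$ and all previously colored edges can be obtained in each of the following ways.
\begin{enumerate}
\item[(a)] If $P$ is finite: by changing only edges at $x$ and edges of $P$, and keeping the same cuts.
\item[(b)] If $f$ is any edge of $P$ that meets no cut: by changing only edges at $x$ and edges of $P$ up to and including $f$, where the new cuts are the old ones together with $f$.
\end{enumerate}
\end{lemma}

We defer its proof to Section~\ref{se:path}. Let $r,L,c,U,Z$ be as in Theorem~\ref{th:round}.

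\medskip\noindent\textbf{Moves.}
Call a coloring \emph{admissible} if its cuts include $Z$ and its cuts outside $Z$ form an $r$-sparse set. Thus $c$ is admissible. A \emph{move} at an uncolored edge $e$ turns one admissible coloring into another so that
\begin{itemize}
\item the set of colored edges grows by exactly $e$;
\item at most $L+d$ edges change, all within distance $L$ of $e$;
\item all cuts are kept and at most one cut is added.
\end{itemize}
The possible moves at $e$ depend only on $Z$ and the current colors within distance $L+r+1$ of~$e$.

\medskip\noindent\textbf{Constructing $c'$.}
We make moves until none is left. Partition $E$ into finitely many Borel $(2L+r+2)$-sparse sets. Starting from $c$, go through these sets in cyclic order forever. When a set is visited, make a move at each of its edges where one is possible, all at once. Edges changed by two such simultaneous moves are at distance greater than $r$, so the result is again an admissible coloring. It is Borel, since the rule is local.

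A colored edge stays colored, so moves are made only at edges of $U$, at most once at each. Hence every edge changes only finitely often, and the colorings converge pointwise to a Borel coloring $c'$ with $U'\subseteq U$. A failure of sparseness would be witnessed by two edges, so $c'$ is admissible. This gives (i), where $M$ is the set of cuts of $c'$ outside $Z$.

No move is possible in $c'$. Indeed, the colors near any edge $e$ eventually agree with $c'$. If $c'$ allowed a move at $e$, then $e$ would have been colored at the next visit to its set.

Every edge of $D$ was changed, and every edge of $M$ was cut, by the move at some edge of $U$. Applying Lemma~\ref{lm:count} to these two relations, we get
\[
\nu(D)\le(L+d)\,\nu(U)\qquad\text{and}\qquad\nu(M)\le\nu(U).
\]
The first inequality is (ii). Let $N$ be the set of edges within distance $r$ of some edge of $M$. The second inequality and Lemma~\ref{lm:count} give
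\begin{equation}\label{eq:N}
\nu(N)\le(2d)^{r+1}\,\nu(M)\le(2d)^{r+1}\,\nu(U).
\end{equation}

\medskip\noindent\textbf{Counting the uncolored edges.}
Take $e\in U'$ and let $P$ be the path given by Lemma~\ref{lm:path} for $c'$ and $e$. Its length exceeds $L$, since otherwise part~(a) would be a move. By~\eqref{eq:free}, at least $L/2$ of its first $L$ edges meet no edge of $Z$. Each such edge $f$ belongs to $N$. Otherwise $f$ would meet no cut and $M\cup\{f\}$ would be $r$-sparse, so part~(b) would be a move.

Relate $e\in U'$ to $f\in N$ if, in $c'$, the edge $f$ is among the first $L$ edges of some alternating path from a neighbor of an endpoint of $e$. We have just seen that each $e$ is related to at least $L/2$ edges $f$. Conversely, fix $f$. One of the two colors defining the path is $c'(f)$, and there are at most $k\le2d$ choices for the other. This leaves at most two choices for the first vertex of the path, and then at most $d^2$ choices for $e$. So $f$ is related to at most $4d^3$ edges $e$. By Lemma~\ref{lm:count} and~\eqref{eq:N},
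\[
\frac L2\,\nu(U')\le4d^3\,\nu(N)\le4d^3(2d)^{r+1}\,\nu(U),
\]
which is (iii).\qed

\section{Proof of Lemma~\ref{lm:path}}\label{se:path}

The argument is the classical one. We will find a neighbor $z$ of $x$ and colors $\alpha,\beta\in[k]$, and rearrange the non-zero colors on the edges at $x$ so that $xz$ is uncolored in place of $xy$, in such a way that the following holds.
\begin{enumerate}
\item[($*$)] Both before and after the rearrangement, $\alpha$ is missing at $x$ and $\beta$ is missing at $z$. The component $P$ of $z$ in the $\alpha\beta$-subgraph is the same before and after, and does not contain~$x$.
\end{enumerate}
This is enough. For (a), exchange $\alpha$ and $\beta$ on $P$. For (b), give $f$ color $0$ and exchange $\alpha$ and $\beta$ on the part of $P$ before $f$, which is now a whole component of the $\alpha\beta$-subgraph. In both cases $\alpha$ is then missing at $x$ and at $z$, and we assign it to $xz$.

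\medskip\noindent\textbf{No odd cycles.}
Here $k=d$. Since $xy$ is uncolored, some $\alpha\in[k]$ is missing at $x$ and some $\beta\in[k]$ is missing at $y$. Take $z:=y$ and rearrange nothing. If $P$ reached $x$, it would leave $y$ by an edge of color $\alpha$ and enter $x$ by an edge of color $\beta\ne\alpha$. It would thus have even length and form an odd cycle with $xy$. So ($*$) holds.

\medskip\noindent\textbf{The general case.}
Here $k=d+1$, so we can pick a missing color $m(v)\in[k]$ at every neighbor $v$ of $x$. Let $y_0=y,y_1,\dots,y_t$ be a maximal sequence of distinct neighbors of $x$ such that $xy_{i+1}$ has color $m(y_i)$ for all $i<t$. Put $\beta:=m(y_t)$.

For $j\le t$, the \emph{shift to $y_j$} gives $xy_i$ the color $m(y_i)$ for all $i<j$ and leaves $xy_j$ uncolored. The result is a coloring with the same set of colors at $x$, in which $m(y_j)$ is still missing at $y_j$. Our rearrangement is the shift to a suitable $z=y_j$.

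If $\beta$ is missing at $x$, take $\alpha:=\beta$ and $z:=y_t$. Then ($*$) holds, with $P$ being the single vertex~$z$.

Otherwise, by maximality, the edge of color $\beta$ at $x$ is $xy_{s+1}$ for some $s<t$, and so $m(y_s)=\beta$. Let $\alpha\in[k]$ be missing at $x$, and let $Q$ be the component of $x$ in the $\alpha\beta$-subgraph. The three vertices $x,y_s,y_t$ have degree at most $1$ in this subgraph, so they cannot all lie on the path $Q$.
\begin{itemize}
\item If $y_s\notin Q$, take $z:=y_s$. The shift to $y_s$ does not alter the $\alpha\beta$-subgraph.
\item If $y_s\in Q$, then $y_t\notin Q$; take $z:=y_t$. The shift to $y_t$ alters the $\alpha\beta$-subgraph only by replacing $xy_{s+1}$ with $xy_s$, and all endpoints of these two edges lie in $Q$.
\end{itemize}
Either way the component of $z$ is disjoint from $Q$ and is not affected by the shift. So ($*$) holds. This proves Lemma~\ref{lm:path} and completes the proof of Theorem~\ref{th:main}.\qed

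\end{document}
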